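\documentclass{iopart}
\usepackage{amssymb}
\eqnobysec

\def\beq{\begin{equation}} \def\eeq{\end{equation}}
\def\rmd{{\rm d}} \def\rmD{{\rm D}}
\def\T{\mathcal{T}} \def\K{\mathcal{K}}
\def\Result#1:{\vskip 10pt\noindent{\bf #1}:}

\begin{document}

\title{Global Frenet-Serret comparison for null world lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Frenet-Serret scalars of an accelerated null world line are shown to control its geometry in the large. In Minkowski and de Sitter spacetimes of any dimension, an upper bound on the first torsion alone gives a sharp lower bound on the proper time between the endpoints of an arc of given pseudo-arclength. The admissible comparison curves are characterized by a necessary and sufficient condition, which is satisfied by null cubics and by null helices with any number of turns. In an arbitrary spacetime, sharp bounds are obtained for parallel transport along null world lines with variable torsions, and proper time is recovered from pseudo-arclength in the limit of large torsion. Black hole spacetimes serve as examples.
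\end{abstract}

\section{Introduction}

The Frenet-Serret frame describes a world line through scalars which refer to no observer or coordinate system. Its null version goes back to Castagnino \cite{cast} and Bonnor \cite{bonnor}, and was carried to higher dimensions by Ferr\'andez, Gim\'enez and Lucas \cite{fgl}. Bini, Geralico and Jantzen \cite{bgj} gave it a Newman-Penrose form in a generic spacetime and related the associated Fermi-Walker transport to the polarization transport of Samuel and Nityananda \cite{sn}. They integrated the transport equations for null geodesics and null Killing trajectories, and used Bonnor's null cubics and helices as comparison curves for all other null world lines. That comparison is infinitesimal, since it matches Taylor expansions at one point. It says nothing about a finite arc whose torsions vary.

For nonnull curves the passage to finite arcs is made by Schur's theorem \cite{schur}: a curve in Euclidean space which bends less than a convex plane arc of the same length has a longer chord. There are Minkowskian versions due to L\'opez \cite{lopez} and Ni \cite{ni}, an affine version due to Howard \cite{howard} and a recent version in spaces of curvature bounded above due to Ghomi and Stavroulakis \cite{gs}. Er\"os, Rott and Xu \cite{erx} have recently found a sharp relation between the length, chord and total curvature of a timelike curve. The Lorentzian results among these rest on arclength and on the angle between unit tangents, neither of which is available for a null curve.

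Two other lines of work come closer to the null case. One is variational. Nersessian and Ramos \cite{nr} found null helices as the critical points of pseudo-arclength. Bolt \cite{bolt} proved that loxodromes maximize inversive arclength between fixed circle elements, which by \cite{lo} concerns null curves with prescribed end tangents in 3-dimensional de Sitter spacetime. Neither involves a bound on the torsion. The other starts from the fact that the first torsion is a Schwarzian derivative of the direction of the tangent (see \cite{olszak} for dimension 3). An upper bound on such a derivative leads by Sturm comparison to the injectivity and two-point distortion theorems of Chuaqui and Gevirtz \cite{cg} and Chuaqui, Duren and Osgood \cite{cdo}. This method stops at the first conjugate point, that is, after one turn of a comparison helix.

In this article the comparison of \cite{bgj} is made global, with no restriction on the number of turns. The simplest instance is the following. If a null arc in Minkowski spacetime has pseudo-arclength $L$ and first torsion $\T_1\le k$, where $k>0$ is constant, then the proper time $\tau$ between its endpoints satisfies
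\beq\label{intro}
\tau^2\ge \frac{L^2}{2k}-\frac{1}{k^2}\sin^2\left(\sqrt{k/2}\,L\right)\ ,
\eeq
whatever $L$ and the remaining torsions may be, and only the circular null helix gives equality. We derive this from a comparison theorem with variable $k$, valid also in de Sitter spacetime, whose hypothesis on the comparison curve is necessary as well as sufficient. We then turn to arbitrary spacetimes. There the same inequality bounds parallel transport sharply, and its leading term $\tau\approx L/\sqrt{2k}$ survives as an exact limiting formula for proper time. To our knowledge these results are new.

Spacetimes are smooth, time oriented and of dimension $n\ge3$, with signature $+\,-\cdots-$. We write $\|V\|=|V\cdot V|^{1/2}$ and make frequent use of the reversed Schwarz inequality $V\cdot W\ge\|V\|\,\|W\|$ for future causal vectors, in which equality holds only for parallel vectors.

\section{The Frenet-Serret frame for a null world line reviewed}

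The curvature of a null curve $x(\lambda)$ is $\K=\|\rmD^2x/\rmd\lambda^2\|$, and the element of pseudo-arclength $\rmd s=\K^{1/2}\rmd\lambda$ does not depend on the parameter. By a {\it null arc} we mean a smooth future directed null curve, defined on a compact interval, with $\K>0$ everywhere. Unless stated otherwise it is parametrized by $s\in[0,L]$, with tangent $l=\rmd x/\rmd s$ and endpoints $p=x(0)$, $q=x(L)$. Define
\beq\label{frame}\fl\qquad
\T_1=-\frac12\,\frac{\rmD^2l}{\rmd s^2}\cdot\frac{\rmD^2l}{\rmd s^2}\ ,\qquad
E_1=l\ ,\quad E_2=-\frac{\rmD l}{\rmd s}\ ,\quad E_3=\frac{\rmD^2l}{\rmd s^2}+\T_1l\ .
\eeq
Differentiating $l\cdot l=0$ and $E_2\cdot E_2=-1$ shows that the only nonzero inner products among these vectors are $E_1\cdot E_3=1$ and $E_2\cdot E_2=-1$. Differentiating the inner products in turn gives
\beq\label{FS}\fl\qquad
\frac{\rmD E_1}{\rmd s}=-E_2\ ,\qquad
\frac{\rmD E_2}{\rmd s}=\T_1E_1-E_3\ ,\qquad
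\frac{\rmD E_3}{\rmd s}=\T_1E_2+S\ ,
\eeq
where $S$ is orthogonal to $E_1,E_2,E_3$. For $n=3$ the vector $S$ vanishes. For $n=4$ one has $S=\T_2E_4$, and (\ref{FS}) agrees with the equations of \cite{bgj} in the unit curvature parametrization. There the scalar
\beq
\Omega=(\T_1^2+\|S\|^2)^{1/2}
\eeq
is the rate of the null rotation between the Frenet-Serret and Fermi-Walker frames. No further frame vectors will be needed, so $S$ is allowed to have zeros.

\section{Comparison of null world lines in Minkowski and de Sitter spacetimes}

Let $M_n(H)$ be Minkowski spacetime $M_n$ if $H=0$, and the de Sitter hyperboloid $x\cdot x=-H^{-2}$ in $M_{n+1}$ if $H>0$. Formulas which become indeterminate at $H=0$ are understood as limits. A prime denotes the ordinary $s$-derivative in the flat ambient space. Put $N=Hx$, which is the unit normal when $H>0$ and is zero otherwise. Then (\ref{FS}) becomes the linear system
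\begin{eqnarray}\label{amb}
x'=E_1\ ,\qquad N'=HE_1\ ,\qquad E_1'=-E_2\ ,\nonumber\\
E_2'=\T_1E_1-E_3\ ,\qquad E_3'=\T_1E_2+S+HN\ .
\end{eqnarray}

The vector $q-p$ is an integral of future null vectors which are not all parallel, so it is future timelike. The endpoints are therefore joined by a timelike geodesic, the {\it chord}
\beq
z(t)=p\cosh Ht+e\,\frac{\sinh Ht}{H}\ ,\qquad 0\le t\le\tau\ ,
\eeq
where $e$ is a future unit timelike tangent vector at $p$. Its length $\tau$ satisfies
\beq\label{chord}\fl\qquad
\frac{4}{H^2}\sinh^2\frac{H\tau}{2}=(q-p)\cdot(q-p)=\int_0^L\!\!\int_0^L l(r)\cdot l(s)\,\rmd r\,\rmd s\ .
\eeq
With the chord we associate the time function
\beq\label{time}
f(x)=H^{-1}\,{\rm arsinh}\,[H\,e\cdot(x-p)]\ .
\eeq
The gradient of $e\cdot(x-p)$ on $M_n(H)$ is $e+(e\cdot N)N$, with square $1+(e\cdot N)^2$. Hence $\nabla f$ is a future unit timelike field on all of $M_n(H)$. Since $f(z(t))=t$, the chord is one of its integral curves. By the reversed Schwarz inequality no causal curve is longer than the increment of $f$ along it, so $\tau$ is the Lorentzian distance from $p$ to $q$.

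\subsection{The crossing function}

Fix a comparison null arc $\bar x$ in $M_3(H)$, with pseudo-arclength $L$ and first torsion $k(s)$. Quantities belonging to it carry a bar. At each of its points there is a null plane orthogonal to $\bar l$, and we ask where this plane meets the chord. Set
\beq\label{AB}
A(s)=\int_0^s\bar l(r)\cdot\bar l(s)\,\rmd r\ ,\qquad B(s)=\int_s^L\bar l(r)\cdot\bar l(s)\,\rmd r\ ,
\eeq
which are positive except that $A(0)=B(L)=0$. The function $(\bar z(t)-\bar x(s))\cdot\bar l(s)$ equals $-A$ at $t=0$ and $B$ at $t=\bar\tau$. Its $t$-derivative is the product of a future timelike and a future null vector, and so is positive. It therefore has a unique zero $t(s)\in[0,\bar\tau]$, which depends smoothly on $s$, with $t(0)=0$ and $t(L)=\bar\tau$. We call $\bar x$ {\it monotone} if $t'\ge0$, that is, if its null planes cross the chord in order.

Introduce the displacement to the crossing point and the unit tangent of the chord there,
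\beq\fl\qquad
Y(s)=\bar z(t(s))-\bar x(s)\ ,\qquad \bar U(s)=\frac{\rmd\bar z}{\rmd t}(t(s))\ ,\qquad \bar u=\bar U\cdot\bar l>0\ .
\eeq
Then $Y'=t'\bar U-\bar l$, and the crossing condition and its derivative read
\beq\label{Y}
Y\cdot\bar E_1=0\ ,\qquad Y\cdot\bar E_2=t'\bar u\ .
\eeq
Note that $t'$ cannot vanish on an interval. If it did, two more differentiations would give $Y\cdot\bar E_3=0$ and $HY\cdot\bar N=1$. This is impossible for $H=0$. For $H>0$ it means $Y=-\bar x$, which puts the crossing point at the origin, off the hyperboloid.

\subsection{Transplanting the chord}

Now let $x$ be any null arc in $M_n(H)$ with the same pseudo-arclength $L$. For each $s$ let $\Phi$ be the linear map which sends $\bar N,\bar E_1,\bar E_2,\bar E_3$ to $N,E_1,E_2,E_3$. It is defined on the whole ambient space of $\bar x$, and it preserves inner products and time orientation. Expanding a vector field $V(s)$ in the barred frame and using (\ref{amb}) for both arcs, one finds
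\beq\label{Phi}\fl\qquad
(\Phi V)'=\Phi V'+(k-\T_1)\left[(V\cdot\bar E_2)E_1-(V\cdot\bar E_1)E_2\right]+(V\cdot\bar E_1)\,S\ .
\eeq

We attach a copy of the comparison chord to $x$ by defining
\beq
c=x+\Phi Y\ .
\eeq
(Ni \cite{ni} uses an auxiliary curve in a similar spirit for spherical curves.) Since $Y(0)=Y(L)=0$, this curve runs from $p$ to $q$. It lies in $M_n(H)$, because for $H>0$ one has $x=\Phi\bar x$ and so $c=\Phi\bar z(t(s))$. By (\ref{Y}), the term containing $S$ drops out of (\ref{Phi}) when $V=Y$, leaving
\beq\label{W}
c'=t'\,W\ ,\qquad W=\Phi\bar U+(k-\T_1)\,\bar u\,l\ .
\eeq

Suppose that $\T_1\le k$. Then $W$ is future timelike, with $W\cdot W=1+2\bar u^2(k-\T_1)$. If in addition $\bar x$ is monotone, the time function (\ref{time}) of the chord of $x$ gives
\beq\label{main}\fl\qquad
\tau=\int_0^L t'\,\nabla f(c)\cdot W\,\rmd s\ \ge\ \int_0^L t'\left[1+2\bar u^2(k-\T_1)\right]^{1/2}\rmd s\ \ge\ \bar\tau\ .
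\eeq

Consider the case $\tau=\bar\tau$. Since $t'>0$ on a dense set, it forces $\T_1=k$ and $\Phi\bar U=W=\nabla f(c)$ everywhere. Thus $c'=t'\nabla f(c)$ with $c(0)=p$, whence $c=z(t(s))$ and $\Phi\bar U=(\rmd z/\rmd t)(t(s))$. The derivative of the right side of the last equation is $t'H^2c$. By (\ref{Phi}) the derivative of the left side is $t'H^2c+\bar uS$. Hence $S=0$. Equation (\ref{Phi}) now says that $\Phi$ is constant, so $x$ is congruent to $\bar x$ inside a totally geodesic copy of $M_3(H)$.

Finally suppose that $\bar x$ is not monotone. Choose a smooth function $\varphi\ge0$, not identically zero, supported where $t'<0$. Let $x_\epsilon$ be the null arc in $M_3(H)$ obtained by solving (\ref{amb}) with $\T_1=k-\epsilon\varphi$, $S=0$ and the initial point and frame of $\bar x$. It depends smoothly on $\epsilon$. The unit vectors $\nabla\bar f(c_\epsilon)$ and $\Phi_\epsilon\bar U$ both equal $\bar U$ at $\epsilon=0$, so their product is $1+O(\epsilon^2)$. Equation (\ref{W}), which did not use monotonicity, then gives
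\beq\fl\qquad
\tau_\epsilon\le\bar f(q_\epsilon)=\int_0^L t'\,\nabla\bar f(c_\epsilon)\cdot W_\epsilon\,\rmd s
=\bar\tau+\epsilon\int_0^L t'\varphi\,\bar u^2\,\rmd s+O(\epsilon^2)\ .
\eeq
This is less than $\bar\tau$ for small $\epsilon>0$. Together these arguments prove the following.

\Result Comparison theorem:
{\it Let $H\ge0$ and $n\ge3$, and let $\bar x$ be a null arc in $M_3(H)$ with pseudo-arclength $L$ and first torsion $k(s)$. The inequality $\tau\ge\bar\tau$ holds for all null arcs in $M_n(H)$ with pseudo-arclength $L$ and $\T_1(s)\le k(s)$ if and only if $\bar x$ is monotone. In that case the stronger inequality (\ref{main}) holds, and $\tau=\bar\tau$ only for arcs congruent to $\bar x$.}

\section{Null helices and null cubics as extremal world lines}

To test for monotonicity, write the chord as $\bar z(t)=[\bar p\sinh H(\bar\tau-t)+\bar q\sinh Ht]/\sinh H\bar\tau$ and recall that $\bar x\cdot\bar l=0$ when $H>0$. The crossing condition becomes
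\beq\label{ratio}
\frac{\sinh Ht}{\sinh H(\bar\tau-t)}=\frac{A(s)}{B(s)}\ ,\qquad 0<s<L\ ,
\eeq
the left side being $t/(\bar\tau-t)$ when $H=0$. This side increases strictly with $t$, so $\bar x$ is monotone exactly when $A/B$ is nondecreasing.

Let $k$ be constant. From (\ref{amb}) one finds $\bar l''''+2k\bar l''-H^2\bar l=0$. For fixed $r$ the function $\gamma(\sigma)=\bar l(r)\cdot\bar l(r+\sigma)$ solves the same equation, with $\gamma=\gamma'=\gamma'''=0$ and $\gamma''=1$ at $\sigma=0$. It is therefore independent of $r$, namely
\beq\label{gamma}\fl
\gamma(\sigma)=\frac{\cosh\chi\sigma-\cos\omega\sigma}{\omega^2+\chi^2}\ ,\qquad
\omega^2=\sqrt{k^2+H^2}+k\ ,\quad \chi^2=\sqrt{k^2+H^2}-k\ ,
\eeq
or $\sigma^2/2$ when $k=H=0$. Consequently
\beq
A(s)=\int_0^s\gamma\,\rmd\sigma\ ,\qquad B(s)=\int_0^{L-s}\gamma\,\rmd\sigma\ .
\eeq
Since $\gamma\ge0$, the first of these increases and the second decreases. Thus an arc of constant torsion is monotone whatever its length.

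Viewed in $M_4$, these curves have $\T_1=k$ and $|\T_2|=H$. As $k$ and $H$ vary they run through the whole family of generalized null helices and null cubics of \cite{bonnor,bgj}, with the same parameters $\omega$ and $\chi$. By (\ref{chord}) their chord length $\tau_{k,H}(L)$ is given by
\beq\label{tauk}\fl\qquad
\frac{\sinh^2(H\tau_{k,H}/2)}{H^2}=\frac{1}{\omega^2+\chi^2}\left[\frac{\sinh^2(\chi L/2)}{\chi^2}-\frac{\sin^2(\omega L/2)}{\omega^2}\right]\ .
\eeq
The $L$-derivative of the right side is $\frac12\int_0^L\gamma\,\rmd\sigma$, so $\tau_{k,H}$ increases strictly from $0$ to $\infty$. Moreover any two pairs of events with the same timelike separation are related by an isometry. The comparison theorem therefore takes the following form.

\Result Extremal property:
{\it Let $k$ be any real constant. Every null arc in $M_n(H)$ with $\T_1\le k$ satisfies $\tau\ge\tau_{k,H}(L)$, with equality exactly when $\T_1\equiv k$ and $S\equiv0$. Equivalently, among all null arcs with $\T_1\le k$ joining two given timelike separated events, the arcs with $\T_1\equiv k$ and $S\equiv0$, and only these, have the greatest pseudo-arclength.}

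\subsection{Flat spacetime limit}

For $H=0$ write $\tau_k=\tau_{k,0}$. The extremal curve is a circular helix, a null cubic or a pure boost helix according as $k$ is positive, zero or negative, and
\beq\label{flat}
\tau_k(L)^2=\left\{\begin{array}{ll}
L^2/(2k)-k^{-2}\sin^2(\sqrt{k/2}\,L)\ , & k>0\ ,\\[3pt]
L^4/12\ , & k=0\ ,\\[3pt]
L^2/(2k)+k^{-2}\sinh^2(\sqrt{-k/2}\,L)\ , & k<0\ .
\end{array}\right.
\eeq
The first line gives (\ref{intro}).

The Sturm method of \cite{cg,cdo} amounts here to the pointwise estimate $l(r)\cdot l(s)\ge\gamma(s-r)$ for $\omega|s-r|\le2\pi$. Inserted into (\ref{chord}), it would also give $\tau\ge\tau_k(L)$ when $k\le0$ or when the helix makes at most one turn. Beyond one turn the pointwise estimate is false, as a helix of slightly smaller torsion shows, although the integrated inequality remains true.

Monotonicity can also be made explicit for variable torsion. Up to a reflection, any null arc in $M_3$ can be written as $\rmd\bar x/\rmd\theta=\rho(\theta)(1,\cos\theta,\sin\theta)$ with $\rho>0$ and $0\le\theta\le\Theta$, and then
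\beq
\frac AB=\frac{\int_0^\theta\rho(\theta-\alpha)(1-\cos\alpha)\,\rmd\alpha}{\int_0^{\Theta-\theta}\rho(\theta+\beta)(1-\cos\beta)\,\rmd\beta}\ .
\eeq
The numerator of the $\theta$-derivative of this ratio is the double integral of $\rho(\theta-\alpha)\rho(\theta+\beta)$ against
\beq\fl\qquad
\sin\alpha\,(1-\cos\beta)+(1-\cos\alpha)\sin\beta=4\sin\frac\alpha2\,\sin\frac\beta2\,\sin\frac{\alpha+\beta}2\ .
\eeq
Hence every arc with $\Theta\le2\pi$ is monotone. These are the counterparts of the convex arcs in Schur's theorem. Longer arcs need not be monotone: if $\Theta=3\pi$ and $\rho$ concentrates equally at the two ends, then $A/B$ tends to $1$ at $\theta=\pi/2$ and to $0$ at $\theta=2\pi$.

\section{Parallel transport along an accelerated null world line}

Consider now a null arc in an arbitrary spacetime, and let $P_s$ denote parallel transport along it from $x(s)$ back to $p$. Its Cartan development is the curve
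\beq
X(s)=\int_0^sP_r\,l(r)\,\rmd r
\eeq
in the tangent space at $p$. We set $\tau_{\rm dev}=\|X(L)\|$. By the reversed Schwarz inequality this is the least value of $\int_0^L U\cdot l\,\rmd s$ over all future unit timelike fields $U$ which are parallel along the arc. In other words it is the shortest duration assigned to the arc by any parallel transported frame.

Since $P_s$ turns covariant derivatives into ordinary ones, $X$ is a null arc in a Minkowski spacetime with the same $s$, $\T_1$ and $\|S\|$ as $x$. The extremal property thus bounds $\tau_{\rm dev}$ from below.

A matching upper bound follows from an elementary Gronwall argument when $\Omega\le k$, with $k>0$. Let $V$ be the parallel field which equals $l$ at $s=r$, and put $u=V\cdot E_1\ge0$ and $w=V\cdot E_3\ge0$, so that $u(r)=0$ and $w(r)=1$. Since $V$ is null, its part orthogonal to $E_1$ and $E_3$ has length $\sqrt{2uw}$. Then (\ref{FS}) gives $u'\le\sqrt{2uw}$ and $w'\le k\sqrt{2uw}$. For $\epsilon>0$ the functions $a=\sqrt{u+\epsilon}$ and $b=\sqrt{w+\epsilon}$ therefore obey
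\beq
a'\le b/\sqrt2\ ,\qquad b'\le ka/\sqrt2\ .
\eeq
The coefficients are nonnegative, so for $s\ge r$ these functions are bounded by the solution of the corresponding equations with the same initial values. Letting $\epsilon\to0$ gives
\beq
P_r\,l(r)\cdot P_s\,l(s)=u(s)\le k^{-1}\sinh^2\left(\sqrt{k/2}\,(s-r)\right)\ .
\eeq
The right side is the function (\ref{gamma}) for torsion $-k$ and $H=0$, and it remains to apply (\ref{chord}) to $X$.

\Result Transport bounds:
{\it In any spacetime, a null arc with $\T_1\le k$ satisfies $\tau_{\rm dev}\ge\tau_k(L)$, with equality exactly when $\T_1\equiv k$ and $S\equiv0$. If $\Omega\le k$ with $k>0$, then}
\beq\label{pinch}
\tau_k(L)\le\tau_{\rm dev}\le\tau_{-k}(L)\ ,
\eeq
{\it and the upper bound is attained when $\T_1\equiv-k$ and $S\equiv0$.}

\section{Pseudo-arclength and proper time in a generic spacetime}

In a curved spacetime $\tau_{\rm dev}$ differs from the Lorentzian distance $d(p,q)$, and an example in the next section shows that the flat bound can fail for $d(p,q)$. Its leading term for large $k$ nevertheless holds with no assumption on the spacetime curvature.

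\subsection{Total curvature relative to a family of observers}

Let $U$ be any future unit timelike field along a null arc, and put
\beq\fl\qquad
u=U\cdot E_1\ ,\quad v=-U\cdot E_2\ ,\quad w=U\cdot E_3\ ,\qquad \rmd t=u\,\rmd s\ ,\quad h=\|\rmD U/\rmd t\|\ .
\eeq
Here $t$ is the time measured by the observers $U$, and the curvature in the parameter $t$ is $\K_U=(\rmd s/\rmd t)^2=u^{-2}$. One has $\rmd x/\rmd t=U+\nu$, with $\nu$ a unit vector orthogonal to $U$. Hence if $U$ is a smooth field on a compact region, $h$ is bounded by a constant $h_0=\max\|\nabla_{U+\nu}U\|$ which serves for all null arcs in that region.

The normalization of $U$ gives $2uw\ge1+v^2$, and (\ref{FS}) gives
\beq
v'=w-\T_1u-E_2\cdot\rmD U/\rmd s\ .
\eeq
The vector $\rmD U/\rmd s$ is orthogonal to $U$ and has length $hu$, while the projection of $E_2$ orthogonal to $U$ has length $(1+v^2)^{1/2}$. Passing to the angle $\arctan v$, as in the Pr\"ufer transformation, one obtains
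\beq\fl\qquad
(\arctan v)'\ \ge\ \frac1{2u}-\frac{\T_1u}{1+v^2}-\frac{hu}{(1+v^2)^{1/2}}\ \ge\ \frac1{2u}-(\T_1^++h)\,u\ ,
\eeq
where $\T_1^+=\max(\T_1,0)$. The integral of the left side is less than $\pi$. Applying also the ordinary Schwarz inequality to $L=\int\K_U^{1/2}\rmd t$, with $\Delta t$ the total elapsed time, we arrive at
\beq\label{total}
\frac{L^2}{\Delta t}\ \le\ \int\K_U\,\rmd t\ <\ 2\pi+2\int(\T_1^++h)\,\rmd t\ .
\eeq

Inertial observers in flat spacetime show that neither the constant $2\pi$ nor the coefficient of $\T_1^+$ can be lowered. For the complete null cubic one may take $u=(1+s^2/2)/\sqrt2$, and then $\int\rmd s/u=2\pi$. For a circular helix with $U$ along its axis, $\K_U=2\T_1$.

\subsection{Large torsion limit}

Following Penrose \cite{penrose}, the proper time $\tau[z]$ of a continuous causal curve $z$ is the infimum of the sums $\sum\tau_i$ over all subdivisions of $z$ into pieces lying in convex normal neighborhoods, where $\tau_i$ is the length of the geodesic joining the ends of the $i$th piece in its neighborhood. For a smooth timelike curve this is the usual proper time.

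Suppose that null arcs $x_j$, with pseudo-arclengths $L_j$ and $\T_1\le k_j$, where $k_j\to\infty$, converge uniformly to such a curve $z$ when suitably parametrized on $[0,1]$. Given $\epsilon>0$, choose a subdivision into $J$ pieces with $\sum\tau_i\le\tau[z]+\epsilon$. In the neighborhood of the $i$th piece choose an event $o$ in the timelike past of the initial point, and let $f$ be the geodesic proper time from $o$. This function is smooth, with future unit timelike gradient, on an open set containing the piece. If $o$ is close enough to the initial point, the increment $\Delta_i$ of $f$ along the piece is at most $\tau_i+\epsilon/J$.

For large $j$ the corresponding piece of $x_j$ lies in a fixed compact subset of this open set. The increment $\Delta_{ij}$ of $f$ along it tends to $\Delta_i$, and by (\ref{total}) with $U=\nabla f$ its pseudo-arclength satisfies
\beq
L_{ij}^2<2\pi\Delta_{ij}+2(k_j+h_0)\Delta_{ij}^2\ ,
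\eeq
with $h_0$ independent of $j$. Hence $\limsup_jL_{ij}/\sqrt{2k_j}\le\Delta_i$. Summing over $i$ and letting $\epsilon\to0$ gives
\beq\label{upper}
\limsup_{j\to\infty}\frac{L_j}{\sqrt{2k_j}}\le\tau[z]\ .
\eeq

To attain this bound we wind a null curve around a given smooth timelike curve $z(t)$, $0\le t\le\tau$, parametrized by proper time. This is the familiar picture of zitterbewegung (see \cite{nr}). Extend $z$ to $[-\delta,\tau+\delta]$ for some small $\delta>0$ and introduce Fermi coordinates $(t,y)$ about it, so that the metric takes the Minkowski values on $y=0$. (If $z$ meets itself, use the metric pulled back to the coordinate tube.) For small $R>0$ consider the curve
\beq\fl\qquad
y(\theta)=R\,(\cos\theta-1,\sin\theta,0,\ldots,0)\ ,\qquad \frac{\rmd t}{\rmd\theta}=R\,F(t,\theta,R)\ ,\quad t(0)=0\ ,
\eeq
where $F$ is the positive root of the quadratic equation which makes the curve null. It is smooth, $2\pi$-periodic in $\theta$ and equal to $1$ at $R=0$.

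In the next two displays $O(R)$ stands for $R$ times a smooth function of $(t,\theta,R)$ which is periodic in $\theta$. Such terms are uniformly small, and they keep this form under the derivative $\partial_\theta+RF\partial_t$ along the curve. The metric differs from its Minkowski values by $O(R)$, and $\rmD/\rmd\theta=\rmd/\rmd\theta+O(R)$ on components. With $\xi=(1,-\sin\theta,\cos\theta,0,\ldots,0)$ the tangent is $\rmd x/\rmd\theta=R\,(\xi+O(R))$, so that successively
\beq\fl\qquad
\K=R\,(1+O(R))\ ,\quad l=R^{1/2}(\xi+O(R))\ ,\quad
\frac{\rmD^2l}{\rmd s^2}=R^{-1/2}\left(\frac{\rmd^2\xi}{\rmd\theta^2}+O(R)\right)\ .
\eeq
The curve is thus a null arc for small $R$, and by (\ref{frame})
\beq\label{coil}
\frac{\rmd s}{\rmd t}=\frac{1+O(R)}{R^{1/2}}\ ,\qquad \T_1=\frac{1+O(R)}{2R}\ .
\eeq

After $m$ turns it returns to $y=0$ at the time $2\pi mR\,(1+O(R))$. For large $m$ this time depends continuously on $R$ and passes through $\tau$ as $2\pi mR$ runs from $\tau-\delta/2$ to $\tau+\delta/2$. There is therefore a radius $R_m$, with $1/R_m=2\pi m/\tau+O(1)$, for which the arc has exactly the endpoints of $z$. By (\ref{coil}) this arc has $\T_1\le\pi m/\tau+C$, with $C$ independent of $m$. Given a large $k$, take the greatest $m$ for which $\pi m/\tau+C\le k$. Then $2kR_m=1+O(1/k)$, and the pseudo-arclength $L_k$ of the arc satisfies
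\beq\label{lower}
L_k/\sqrt{2k}=\tau[z]+O(1/k)\ .
\eeq

Two standard facts about globally hyperbolic spacetimes \cite{bee} turn these estimates into a formula for the distance. First, every sequence of causal curves from $p$ to $q$ has a subsequence which, suitably parametrized, converges uniformly to a continuous causal curve from $p$ to $q$. To this subsequence (\ref{upper}) applies, with $\tau[z]\le d(p,q)$. Second, if $q$ lies in the timelike future of $p$, then $d(p,q)$ is the length of a timelike geodesic joining them, to which (\ref{lower}) applies. We have shown the following.

\Result Proper time from null world lines:
{\it In any spacetime, null arcs with $\T_1\le k_j$, $k_j\to\infty$, which converge uniformly to a causal curve $z$ satisfy (\ref{upper}). Every compact smooth timelike curve $z$ is the uniform limit, as $k\to\infty$, of null arcs with the same endpoints which have $\T_1\le k$ and satisfy (\ref{lower}). If the spacetime is globally hyperbolic, $q$ lies in the timelike future of $p$, and $\Lambda_k(p,q)$ is the supremum of the pseudo-arclengths of the null arcs from $p$ to $q$ with $\T_1\le k$, then}
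\beq\label{dist}
d(p,q)=\lim_{k\to\infty}\frac{\Lambda_k(p,q)}{\sqrt{2k}}\ .
\eeq

\section{Null world lines in Kerr and Schwarzschild spacetimes}

The nongeodesic null circular orbits in the equatorial plane of the Kerr spacetime have constant $\T_1$ and vanishing $\T_2$ \cite{bgj}. They are therefore equality cases of the lower transport bound. However many revolutions such an orbit makes, no null arc of the same pseudo-arclength and no greater first torsion, in this or any other spacetime, has a smaller $\tau_{\rm dev}$.

In the Schwarzschild case, with Killing time as the parameter, the scalars of the orbit of radius $r$ are \cite{bgj}
\beq\fl\qquad
\K=\frac{|r-3M|}{r^2}\sqrt{1-2M/r}\ ,\qquad
\T_1=\frac{(r-M)\,{\rm sgn}(r-3M)}{2r^2\sqrt{1-2M/r}}\ .
\eeq
Since $\K$ is constant, $\T_1$ has the same value in the pseudo-arclength parametrization. For $2M<r<3M$ it is negative, so by (\ref{flat}) $\tau_{\rm dev}$ grows exponentially with $L$. On the other hand every causal curve between the endpoints stays outside the horizon, so $d(p,q)$ is at most the elapsed Killing time $L\K^{-1/2}$. Thus $\tau_{\rm dev}$ cannot be replaced by $d(p,q)$ in the lower transport bound, even in vacuum.

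An explicit bound for arbitrary null arcs comes from the ingoing Painlev\'e-Gullstrand form of the metric,
\beq
g=\rmd t^2-\left(\rmd r+\sqrt{2M/r}\,\rmd t\right)^2-r^2(\rmd\theta^2+\sin^2\theta\,\rmd\phi^2)\ .
\eeq
The observers $U=\nabla t$ are geodesic and irrotational. Their expansion tensor has the eigenvalues $(2M/r^3)^{1/2}(\frac12,-1,-1)$, so $h\le(2M/r^3)^{1/2}$. By (\ref{total}), any null arc in the region $r\ge r_0$ with $\T_1\le k$, $k\ge0$, satisfies
\beq\label{PG}
L^2<2\pi\Delta t+2\left[k+(2M/r_0^3)^{1/2}\right](\Delta t)^2\ .
\eeq
If $p$ and $q$ lie on the world line of one of these observers, then $\Delta t=d(p,q)$. Since $r$ decreases along causal curves inside the horizon, one may take $r_0=\min(2M,r(q))$ for all arcs from $p$ to $q$. Together (\ref{lower}) and (\ref{PG}) then show that the limit (\ref{dist}) is approached with an error $O(1/k)$, whether or not the horizon separates the two events.

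\section{Concluding remarks}

Null helices and cubics, previously used as local models, have been shown to be the exact extremals of a global problem, in which only the first torsion is bounded and only from above. The higher torsions play no role because the comparison chord can be transplanted within the null planes spanned by $E_1$ and $E_2$, whose derivatives do not involve them. The same construction identifies all admissible comparison curves in $M_3(H)$. In a generic spacetime it gives sharp information on parallel transport without integrating the transport equations, while the estimate (\ref{total}) shows that $\rmd s/\sqrt{2k}$ acts as the element of proper time for the longest null world lines of large torsion $k$.

All arcs considered here are nowhere geodesic. Anti-de Sitter spacetime has been left out of the sharp comparison, since its ambient space has two time directions and the inequality $l(r)\cdot l(s)\ge0$ used above is no longer available.

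\section*{References}

\begin{thebibliography}{99}

\bibitem{cast}
Castagnino M 1965 Sulle formule di Frenet-Serret per le curve nulle di una $V_4$ riemanniana a metrica iperbolica normale {\it Rend. Mat. Appl.}

\bibitem{bonnor}
Bonnor W B 1969 Null curves in a Minkowski space-time {\it Tensor (N.S.)} {\bf 20} 229

\bibitem{fgl}
Ferr\'andez A, Gim\'enez A and Lucas P 2001 Null helices in Lorentzian space forms {\it Int. J. Mod. Phys.} A {\bf 16} 4845

\bibitem{bgj}
Bini D, Geralico A and Jantzen R T 2006 Frenet-Serret formalism for null world lines {\it Class. Quantum Grav.} {\bf 23} 3963 (arXiv:1408.4281)

\bibitem{sn}
Samuel J and Nityananda R 2000 Transport along null curves, arXiv:gr-qc/0005096

\bibitem{schur}
Schur A 1921 {\it Math. Ann.} {\bf 83} 143

\bibitem{lopez}
L\'opez R 2011 The theorem of Schur in the Minkowski plane {\it J. Geom. Phys.} {\bf 61} 342

\bibitem{ni}
Ni L 2023 A Schur's theorem via a monotonicity and the expansion module, arXiv:2301.03732

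\bibitem{howard}
Howard R 2023 Schur type comparison theorems for affine curves with application to lattice point estimates, arXiv:2302.03809

\bibitem{gs}
Ghomi M and Stavroulakis J I 2026 A quantitative Schur comparison theorem for curves in CAT($k$) spaces, arXiv:2607.15106

\bibitem{erx}
Er\"os D, Rott F and Xu Z-F 2026 Total curvature and length estimates for timelike curves in Lorentzian length spaces, arXiv:2606.17834

\bibitem{nr}
Nersessian A and Ramos E 1998 Massive spinning particles and the geometry of null curves, arXiv:hep-th/9807143

\bibitem{bolt}
Bolt M 2007 Extremal properties of logarithmic spirals {\it Beitr. Algebra Geom.} {\bf 48} 493

\bibitem{lo}
Langevin R and O'Hara J 2010 Conformal arc-length as $\frac12$-dimensional length of the set of osculating circles {\it Comment. Math. Helv.} {\bf 85} 273

\bibitem{olszak}
Olszak Z 2015 A note about the torsion of null curves in the 3-dimensional Minkowski spacetime and the Schwarzian derivative, arXiv:1508.04591

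\bibitem{cg}
Chuaqui M and Gevirtz J 2004 Simple curves in $\mathbb{R}^n$ and Ahlfors' Schwarzian derivative {\it Proc. Amer. Math. Soc.} {\bf 132} 223

\bibitem{cdo}
Chuaqui M, Duren P and Osgood B 2009 Two-point distortion theorems for harmonic mappings {\it Illinois J. Math.} {\bf 53} 1061

\bibitem{penrose}
Penrose R 1972 {\it Techniques of Differential Topology in Relativity} (Philadelphia: SIAM)

\bibitem{bee}
Beem J K, Ehrlich P E and Easley K L 1996 {\it Global Lorentzian Geometry} 2nd edn (New York: Dekker)

\end{thebibliography}

\end{document}
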